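# Computing the truncated theta function in $\ln(n/\epsilon)^{11/8+\delta}$ operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuznetsov, simplifying an algorithm of Hiary, evaluated $\sum_{k=0}^n e^{2\pi i(zk+\tau k^2)}$ to within $\pm\epsilon$ in $O(\ln(n/\epsilon)^3)$ arithmetic operations. We lower the exponent from $3$ to $11/8+\delta$ for every $\delta>0$, with the same bounds on precision and memory. We also extend the polynomial-time evaluation of quadratic exponential sums from intervals to rational polytopes of any fixed dimension.

## 1. Introduction

Write $e(x)=e^{2\pi ix}$ and
$$F_n(z,\tau)=\sum_{k=0}^n e(zk+\tau k^2),\qquad L=\ln(n/\epsilon).$$
An *operation* is an addition, subtraction, multiplication, division, comparison, integer part, exponential or logarithm, applied to fixed-point numbers of a stated length. Kuznetsov's algorithm is counted in the same way: each of its iterations divides and takes integer parts. An operation on $O(L)$-bit numbers costs $L^{1+o(1)}$ bit operations [3].

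**Previous results.** Hiary [8] proved that $F_n$ and its derivatives can be evaluated in $L^{O(1)}$ operations on numbers of $O(L^2)$ bits. He remarked that the exponent could probably be taken around $3$. Kuznetsov [10, Theorem 2] obtained $O(L^3)$ operations on numbers of $O(L)$ bits, with $O(L^2)$ bits of memory. To my knowledge this is the best published bound. Recursions based on asymptotic formulas, such as those in [12], take $O(\log n)$ operations but give estimates of limited accuracy.

**Theorem 1.** *For every $\delta>0$ there is a deterministic algorithm which, given $n\ge1$, $z,\tau\in[0,1)$ and $\epsilon\in(0,\frac1{10})$, evaluates $F_n(z,\tau)$ to within $\pm\epsilon$ using*
$$O(L^{11/8+\delta})$$
*operations on numbers of $O(L)$ bits, and $O(L^2)$ bits of memory. The implied constants depend only on $\delta$. For each fixed $j$, the same bounds hold for $\sum_{k=0}^n(k/n)^je(zk+\tau k^2)$, with constants depending also on $j$.*

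The resulting bit complexity is $O(L^{19/8+\delta})$, compared with $L^{4+o(1)}$ from [10]. The improvement is asymptotic. I claim neither practical speed nor optimality of $11/8$.

**Theorem 2.** *Fix $g\ge1$. Given a bounded rational polytope $\Pi\subset\mathbb R^g$ and $Q\in\mathbb Q[x_1,\dots,x_g]$ of degree at most two, one can evaluate $\sum_{k\in\Pi\cap\mathbb Z^g}e(Q(k))$ to within $\pm\epsilon$ in time polynomial in $\ln(1/\epsilon)$ and the input length.*

The case $g=1$ is Hiary's theorem, and the case $Q=0$ is Barvinok's theorem on counting lattice points [1].

**Method.** As in [8, 10], we halve the length of the sum about $\log_2 n$ times, and each step leaves two boundary terms. Earlier algorithms evaluate these one at a time, whereas we evaluate them all together. We split each boundary term into a short sum of error functions and a longer sum whose weights come from one of only $O(L^{1/4})$ fixed sequences. Both parts then reduce to evaluating a few polynomials at many points.

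**Credit.** Smoothing by error functions goes back to Ewald. Proposition 7 is a real-parameter analogue of the transformation law for completed false theta functions in [4]. Smoothed Poisson summation is applied to high-precision evaluation of series in [14].

The polynomial evaluation adapts the algorithm of Kedlaya and Umans [9], of which a numerical version with nearly linear *bit* complexity is given in [7]. We need a nearly linear number of operations on *long* numbers, and Lemma 4 supplies this. Theorem 2 combines Siegel reduction [5] with a dyadic decomposition of the cutoff, a device used in [13] to bound theta sums.

## 2. Evaluating polynomials at many points

**Proposition 3.** *Fix $0<\delta\le1$ and an integer $C\ge1$, and let $p$ be a sufficiently large integer. Let $G_0,\dots,G_{R-1}\in\mathbb C[X,Y]$ have degree $<D_1$ in $X$, degree $<D_2$ in $Y$, and coefficients of modulus at most $2^{Cp}$, where $RD_1D_2\le Cp$. Given at most $Cp$ queries $(r,x,y)$ with $|x|,|y|\le1$, one can compute all the values $G_r(x,y)$ to within $2^{-p}$ using $O(p^{1+\delta})$ operations on $O(p)$-bit numbers and $O(p^2)$ bits of memory. The inputs are needed only to $O(p)$ bits.*

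In this section constants depend on $C$ and $\delta$. Put
$$d=\lceil p^{\delta/16}\rceil,\qquad P=pd^3 .$$
Let $m_i$ be the least positive integer with $d^{m_i}\ge D_i$, and put $m=m_1+m_2$. Then
$$Rd^m\le Cpd^2,\qquad m=O(1).\tag{1}$$

Let $M$ be a product of known distinct primes in $(P,2P]$, and suppose that $M$ has at most $p/d^6$ bits. For $x\in\mathbb Z/M$ and a prime $q\mid M$, call the residue $x_q\in\{0,\dots,q-1\}$ the *$q$-component* of $x$. A ring operation in $\mathbb Z/M$ costs $O(1)$ operations and acts on all components at once. Table lookups can also be done in all components at once.

**Lemma 4.** *Given $T(0),\dots,T(2P-1)\in\mathbb Z/M$ and at most $P$ elements $x\in\mathbb Z/M$, one can compute for each $x$ the element $y$ with $y_q=T(x_q)_q$ for all $q\mid M$. The total cost is $O(P\log^3P)$ operations.*

*Proof.* Over $\mathbb Z/M$, forming a product of $P$ monic linear factors, evaluating a polynomial of degree at most $P$ at $P$ points, and interpolating at $P$ nodes each take $O(P\log^3P)$ ring operations [6, Chapters 8 and 10]. Interpolation at $P$ consecutive integers also needs the inverses of the units $j!\,(P-1-j)!$. These follow from $O(P)$ multiplications and one inversion of $(P-1)!$, which costs $O(\log M)$ operations.

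Let $I_0$ interpolate $T$ at $0,\dots,P-1$, and let $I_1$ interpolate $T$ at $P,\dots,2P-1$. Put $Z(X)=\prod_{0\le j<P}(X-j)$. Evaluate these three polynomials at every $x$. Note that $Z(x)_q=0$ if and only if $x_q<P$.

Let $b_i\in\mathbb Z/M$ have as its $q$-component the $i$-th binary digit of $q-1$. The Chinese remainder formula gives all the $b_i$ in $O(\log P)$ operations per prime $q$. The element
$$\chi=\prod_i\bigl(1-b_i+b_iZ(x)^{2^i}\bigr)$$
costs $O(\log P)$ operations and is congruent to $Z(x)^{q-1}$ modulo $q$. By Fermat's theorem, $\chi_q=0$ if $x_q<P$, and $\chi_q=1$ otherwise. Hence $y=(1-\chi)I_0(x)+\chi I_1(x)$. ∎

Call an application of Lemma 4 a *lookup*. For example, the table $T(j)=j\bmod\ell$ reduces every component modulo $\ell$.

**Lemma 5.** *Let $H_0,\dots,H_{R-1}\in(\mathbb Z/M)[X_1,\dots,X_m]$ have degree $<d$ in each variable. Up to $P$ values $H_r(a_1,\dots,a_m)$ can be computed in $O(pd^6)$ operations and $O(p^2)$ bits of memory.*

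*Proof.* Fix a query and a prime $q\mid M$. Replace all coefficients and arguments by their $q$-components, and evaluate over $\mathbb Z$. The result $V_q$ is congruent modulo $q$ to the required value, and $0\le V_q\le d^m(2P)^{md}$.

Let $\Lambda$ be the product of the first $s$ primes, with $s$ minimal such that $\Lambda>2d^m(2P)^{md}$. By Chebyshev's estimates, $s$, $\log\Lambda$ and every prime $\ell\mid\Lambda$ are $O(d\log p)$. By (1), for large $p$ we have
$$R\max(d,\ell)^m<P,\qquad d\ell^2<P,\qquad 2s^2<P.\tag{2}$$
For each prime $\ell\mid\Lambda$ do the following.

1. By lookups, reduce all components of all coefficients and arguments modulo $\ell$.

2. In every component, tabulate the $R$ reduced polynomials modulo $\ell$ on $\{0,\dots,\ell-1\}^m$, substituting for one variable at a time. Each stage has fewer than $P$ entries. Each new entry is a combination of $d$ old entries with multipliers $\alpha^j\bmod\ell$, where $\alpha$ is the substituted value. Its components are below $d\ell^2<q$, so they are computed as true integers. One lookup per stage reduces them modulo $\ell$.

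3. For each query form the address $r\ell^m+\sum_i a_i\ell^{i-1}$, using the reduced arguments. Its components are below $P$. One lookup in the table from step 2 gives, for every query, the element with components $V_q\bmod\ell$.

It remains to recover $V_q$ modulo $q$. We use the explicit Chinese remainder theorem (cf. [2]). Put $v_{\ell,q}=V_q(\Lambda/\ell)^{-1}\bmod\ell$. There is an integer $\kappa_q$ with
$$V_q=\sum_\ell v_{\ell,q}\,\Lambda/\ell-\kappa_q\Lambda.\tag{3}$$
Let $U_q=\sum_\ell\lceil 2s\,v_{\ell,q}/\ell\rceil$, so that $U_q\le2s^2<P$. Since $0\le V_q/\Lambda<1/2$, we have $2s\kappa_q\le U_q<2s\kappa_q+2s$. Thus $\kappa_q=\lfloor U_q/2s\rfloor$.

Therefore $O(s)$ lookups give the elements with components $v_{\ell,q}$, then $U_q$, then $\kappa_q$. Evaluating (3) in $\mathbb Z/M$ gives the answers.

The total cost is $O(sP(d+\log^3P))=O(pd^6)$. Apart from $O(1)$ integers of the size of $\Lambda$, every stored number has $O(p/d^6)$ bits. There are $O(pd^6)$ such numbers, which proves the memory bound. ∎

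*Proof of Proposition 3.* **Reduction to integers.** Writing the exponents in base $d$ gives
$$G_r(x,y)=G_r^*\bigl(x,x^d,\dots,x^{d^{m_1-1}},y,y^d,\dots,y^{d^{m_2-1}}\bigr),$$
where $G_r^*$ has the same coefficients as $G_r$ and degree $<d$ in each variable. The arguments cost $O(\log p)$ operations per query.

Put $b=(C+2)p$, and round the coefficients and arguments to $2^{-b}\mathbb Z[i]$. Each value changes by $O(pd\,2^{Cp-b})$, which is less than $2^{-p-1}$. Now scale the arguments by $2^b$ and the values by $2^{bmd}$. We obtain an exact evaluation problem over $\mathbb Z[i]$. The real and imaginary parts of its coefficients, arguments and values have modulus below $2^{W-1}$, for some $W=O(dp)$.

Apply the ring homomorphism $\mathbb Z[i]\to\mathbb Z/(2^{2W}+1)$ given by $i\mapsto2^W$. Each value can be recovered from its image: its real and imaginary parts are the balanced base-$2^W$ digits of the residue of least absolute value.

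Lift the images of the coefficients and arguments to $[0,2^{2W}]$. It now suffices to evaluate polynomials over $\mathbb Z$ whose values are nonnegative and have $O(d^2p)$ bits. With schoolbook arithmetic on $p$-bit digits, each encoding or decoding costs $O(d^3)$ operations. We store only the $O(p)$-bit rounded data, and encode each item when it is needed.

**Exact evaluation.** The product of the primes in $(P,2P]$ has $\asymp pd^3$ bits, and $p/d^6$ is much larger than $\log P$. After sieving, we can therefore form $O(d^8)$ pairwise coprime moduli $M$ from these primes, each of between $p/(2d^6)$ and $p/d^6$ bits, whose product exceeds all the values.

Split the queries into $O(d^2)$ groups of size at most $p/d^2$. The exact values for one group occupy $O(p^2)$ bits. For each group and each $M$, reduce the data modulo $M$, apply Lemma 5, and merge the results with those for the earlier moduli by Chinese remaindering. The reduction costs $O(pd^3)$ operations. The merging costs one inversion modulo $M$ and $O(d^2)$ operations per query. When a group is finished, decode its values and round them to $O(p)$ bits.

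The total is $O(d^2\cdot d^8\cdot pd^6)=O(p^{1+\delta})$ operations, in $O(p^2)$ bits of memory. ∎

## 3. Error functions and reciprocity

Define the entire function
$$E(\zeta)=\tfrac12\operatorname{erfc}(\sqrt\pi\,\zeta)=e^{-\pi\zeta^2}\int_0^\infty e^{-\pi x^2-2\pi\zeta x}\,dx.\tag{4}$$

**Lemma 6.** *For large $p$, up to $p$ values $E(\zeta)$ with $|\arg\zeta|\le\pi/4$ and $|\zeta|\le2^p$ can be computed to within $2^{-p}$ using $O(p^{1+\delta})$ operations on $O(p)$-bit numbers and $O(p^2)$ bits of memory.*

*Proof.* If $|\zeta|\le2\sqrt p$, put $X=\zeta/(2\sqrt p)$. Then
$$E(\zeta)=\frac12-2\sqrt p\sum_{j\ge0}\frac{(-4\pi p)^j}{j!\,(2j+1)}X^{2j+1}.$$
The coefficients are $2^{O(p)}$. For $j\ge70p$ we have $(4\pi p)^j/j!\le2^{-j}$, so we may discard these terms.

If $|\zeta|\ge\sqrt p$, replace $e^{-\pi x^2}$ in (4) by the first $p$ terms of its series. The remainder is at most $(\pi x^2)^p/p!$. Put $\alpha=2\pi\operatorname{Re}\zeta\ge\pi\sqrt{2p}$. Since $|e^{-\pi\zeta^2}|\le1$,
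$$\Bigl|E(\zeta)-e^{-\pi\zeta^2}\sum_{j<p}\frac{(-\pi)^j(2j)!}{j!\,(2\pi\zeta)^{2j+1}}\Bigr|\le\frac{\pi^p(2p)!}{p!\,\alpha^{2p+1}}\le\Bigl(\frac{2\pi p}{\alpha^2}\Bigr)^p\le\pi^{-p}.$$
The sum is a polynomial in $X=\sqrt p/\zeta$ with coefficients of modulus at most $1$.

Both polynomials have degree $O(p)$. Their coefficients are obtained in $O(p)$ operations from first-order recurrences, which amplify rounding errors by at most $2^{O(p)}$. The two ranges overlap, so an approximation to $|\zeta|$ suffices to choose a valid one. Apply Proposition 3 to each polynomial, with $R=D_2=1$ and with $2p$ in place of $p$. ∎

For $\operatorname{Re}\lambda>0$ let $\gamma_\lambda(x)=\sqrt\lambda\,e^{-\pi\lambda x^2}$, with the principal square root. Its integral over $\mathbb R$ is $1$. For real $x$ define
$$\rho_\lambda(x)=\mathbf 1_{x>0}-\int_{-\infty}^x\gamma_\lambda=\begin{cases}E(\sqrt\lambda\,x),&x>0,\\-E(\sqrt\lambda\,|x|),&x\le0.\end{cases}$$
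The definition and (4) give
$$\mathbf 1_{(a,b]}(x)=(\mathbf 1_{(a,b]}*\gamma_\lambda)(x)+\rho_\lambda(x-a)-\rho_\lambda(x-b),\tag{5}$$
$$|\rho_\lambda(x)|\le\tfrac12e^{-\pi x^2\operatorname{Re}\lambda}.\tag{6}$$

**Proposition 7.** *Let $t>0$, $z\in\mathbb R$ and $\operatorname{Re}\lambda>0$. Put*
$$f(x)=e\Bigl(zx+\frac{tx^2}2\Bigr),\qquad f^*(x)=\frac{e(1/8)}{\sqrt t}\,e\Bigl(-\frac{(x-z)^2}{2t}\Bigr),\qquad\lambda'=\frac1{\lambda-it}-\frac it .$$
*For real $c$ write $c'=z+tc$, and set*
$$\mathcal P(c)=\sum_{k\in\mathbb Z}f(k)\rho_\lambda(k-c),\qquad\mathcal D(c)=\sum_{m\in\mathbb Z}f^*(m)\rho_{\lambda'}(m-c'),\qquad\mathcal B=\mathcal P-\mathcal D .$$
*Then for $a<b$,*
$$\sum_{a<k\le b}f(k)=\sum_{a'<m\le b'}f^*(m)+\mathcal B(a)-\mathcal B(b).$$

*Proof.* Put $\mu=\lambda-it$. Then $\operatorname{Re}\lambda'=\operatorname{Re}(1/\mu)>0$ and $\lambda'=-i\lambda/(t\mu)$. Since $0<\arg\lambda-\arg\mu<\pi$, the principal roots satisfy
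$$\sqrt{\lambda'}=e(-1/8)\,\frac{\sqrt\lambda}{\sqrt t\,\sqrt\mu}.$$

For real $y$ put $\xi=y'-m$. Then $f(y)e(-my)=e\bigl((\xi^2-(m-z)^2)/2t\bigr)$, and the Gaussian integral gives
$$\int_{\mathbb R}f(x)\gamma_\lambda(x-y)e(-mx)\,dx=f(y)e(-my)\frac{\sqrt\lambda}{\sqrt\mu}e^{-\pi\xi^2/\mu}=t\,f^*(m)\gamma_{\lambda'}(m-y').$$
Integrate over $a<y\le b$, using $dy'=t\,dy$. It follows that the Fourier transform of the Schwartz function $f\cdot(\mathbf 1_{(a,b]}*\gamma_\lambda)$ is $f^*\cdot(\mathbf 1_{(a',b']}*\gamma_{\lambda'})$. Apply Poisson summation, and use (5) on both sides. ∎

## 4. Proof of Theorem 1

We may assume $\delta\le1$. Let $w_0$ be the least power of two with $w_0\ge16n^3/\epsilon$. Let $p$ be the least eighth power of an integer with $p\ge\max(p_0,\,4\log_2w_0)$, where $p_0$ is a large constant depending on $\delta$. Then $p=O(L)$, and
$$R=p^{1/4},\qquad K=p^{5/8},\qquad K'=p^{3/8}$$
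are integers.

### Step 1. An exact recursion

For integers $u,v$, $N\ge0$ and $w\ge1$, let
$$S(N,u,v,w)=\sum_{k=1}^Ne\Bigl(\frac{uk^2+vk}{2w}\Bigr).$$
Let $u_0$ and $v_0$ be the integers nearest to $2w_0\tau$ and $2w_0z$. Then
$$|F_n(z,\tau)-1-S(n,u_0,v_0,w_0)|\le\pi n^3/w_0<\epsilon/4.\tag{7}$$

The sum $S$ is unchanged by $(u,v)\mapsto(u+w,v+w)$ and by $v\mapsto v+2w$. It is conjugated by $(u,v)\mapsto(-u,-v)$. So, up to conjugation, we can arrange that $0\le u\le w/2$ and $0\le v<2w$.

If $N\le1$ or $u=0$, we stop and evaluate $S$ in closed form. For $u=0$ it is a geometric sum, whose ratio either equals $1$ or differs from $1$ by at least $2/w_0$.

Otherwise, apply Proposition 7 with $t=u/w$, $z=v/2w$, $a=0$ and $b=N$. This gives
$$S(N,u,v,w)=e\Bigl(\frac18-\frac{v^2}{8uw}\Bigr)\sqrt{\frac wu}\;S(N',-w,v,u)+\mathcal B(0)-\mathcal B(N),$$
where $N'=\lfloor z+tN\rfloor\le\lceil N/2\rceil$. Repeat with the new sum.

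There are at most $\lceil\log_2n\rceil$ steps, and the parameters are updated in exact integer arithmetic. The factors $\sqrt{w/u}$ telescope. Hence, after $O(p)$ operations, $S(n,u_0,v_0,w_0)$ is expressed as a linear combination of one closed-form sum and at most $p$ boundary terms $\mathcal B(c)$, some of them conjugated. The multipliers have modulus at most $\sqrt{w_0}$. Each boundary term has rational parameters with
$$1/w_0\le t\le1/2,\qquad0\le z<1,\qquad c\in\{0,\dots,n\}.$$

### Step 2. The choice of smoothing

In the step with parameter $t$, take
$$r=\lfloor Rt\rfloor,\qquad\lambda=\lambda_r=\frac{1+ir}R .$$
At most $R$ different values of $\lambda$ occur. Also $\lambda-it=(1-i\theta)/R$ with $0\le\theta<1$. Therefore
$$\operatorname{Re}\lambda=\frac1R,\qquad\operatorname{Re}\lambda'=\frac R{1+\theta^2}\ge\frac R2,\qquad|\lambda'|\le R+w_0 .$$
We have $K^2/R=RK'^2=p$. By (6), restricting $\mathcal P(c)$ to $|k-c|<K$ causes an error $O(2^{-p})$. Restricting $\mathcal D(c)$ to $|m-c'|\le K'$ causes an error $O(\sqrt{w_0}\,2^{-p})$.

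### Step 3. The short sums $\mathcal D$

Together these have $O(pK')$ terms. Each term needs $O(1)$ operations and one value of $E$ in the range of Lemma 6. Process the terms in batches of $p$, keeping only the running sums. The cost is $O(K'p^{1+\delta})=O(p^{11/8+\delta})$.

### Step 4. The long sums $\mathcal P$

By one application of Lemma 6, compute the $RK=p^{7/8}$ weights
$$A_{r,k}=E(\sqrt{\lambda_r}\,k),\qquad0\le r<R,\quad0\le k<K .$$
They have modulus at most $1/2$. Put $\Phi_r(X,Y)=\sum_{0\le k<K}A_{r,k}X^{k^2}Y^k$.

The number $c$ is an integer, and $f(c\pm k)=f(c)\,e(tk^2/2\pm c'k)$. So the truncated sum $\mathcal P(c)$ equals
$$f(c)\Bigl(-\tfrac12+\Phi_r\bigl(e(t/2),e(c')\bigr)-\Phi_r\bigl(e(t/2),e(-c')\bigr)\Bigr).$$
We thus need at most $2p$ values $\Phi_r(x,y)$ with $|x|=|y|=1$.

Cut the range of $k$ into blocks of length $R$:
$$\Phi_r(x,y)=\sum_{k_0\in\{0,R,\dots,K-R\}}x^{k_0^2}y^{k_0}\,G_{r,k_0}(x,\,x^{2k_0}y),\qquad G_{r,k_0}(X,Y)=\sum_{0\le l<R}A_{r,k_0+l}X^{l^2}Y^l .$$
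For fixed $k_0$ there are $R$ polynomials $G_{r,k_0}$, of degree $<R^2$ in $X$ and $<R$ in $Y$. Since $R\cdot R^2\cdot R=p$, one application of Proposition 3 evaluates this block for all boundary terms at once.

There are $K/R=p^{3/8}$ blocks, so the cost is again $O(p^{11/8+\delta})$.

### Step 5. Accuracy and memory

Every remaining quantity is a phase or square root formed from rationals with $O(p)$-bit numerators and denominators. Each costs $O(1)$ operations. All intermediate values are $2^{O(p)}$, so a working precision of a sufficiently large multiple of $p$ makes the rounding errors negligible.

Each boundary term is obtained with error $O(p\sqrt{w_0}\,2^{-p})$. Since $2^{-p/2}\le w_0^{-2}$, the total error in $S$ is
$$O(p^2w_02^{-p})=O(p^22^{-p/2}/w_0).$$
This is below $\epsilon/2$ when $p_0$ is large. Together with (7), it gives the required accuracy.

Outside the calls to Proposition 3 we store $O(p)$ numbers of $O(p)$ bits. This proves the theorem for $F_n$.

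### Step 6. Polynomial weights

Let $j\ge1$ and $\eta=\epsilon/(4\pi jn)$. For $0\le x\le1$, the number
$$\frac{e(\eta x)-1}{2\pi i\eta}=\int_0^xe(\eta y)\,dy$$
has modulus at most $1$ and lies within $\pi\eta$ of $x$. Hence the weighted sum lies within $(n+1)j\pi\eta\le\epsilon/2$ of
$$(2\pi i\eta)^{-j}\sum_{l=0}^j(-1)^{j-l}\binom jlF_n(z+l\eta/n,\tau).$$
Evaluate each $F_n$ to within $(\pi\eta)^j\epsilon/4$. For fixed $j$, this changes $L$ by a bounded factor. ∎

## 5. Proof of Theorem 2

In this section $g$ is fixed, $p$ denotes a precision, and $\|\cdot\|$ is the norm of $\ell^1(\mathbb Z)$.

**Lemma 8.** *Given an integer $N\ge0$, one can compute, in time polynomial in $p+\log(N+2)$, a finite sum $\psi(x)=\sum_jc_je^{-\pi a_j(x-b_j)^2}$ with rational parameters and $a_j>0$, such that $\|\mathbf 1_{[0,N]}-\psi\|\le2^{-p}$.*

*Proof.* Put $I=(-\frac12,N+\frac12]$, $h_s=\gamma_{1/s}$ and $\phi_s=\mathbf 1_I*h_s$. Note that $h_s*h_{s'}=h_{s+s'}$. Let $\Delta(y)$ be the distance from $y$ to the nearer endpoint of $I$. By (5) and (6),
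$$|\phi_s(y)-\mathbf 1_I(y)|\le e^{-\pi\Delta(y)^2/s}.\tag{8}$$

Let $T\ge2$ be a power of two. Let $s$ run through $s_0=T^{-2},4s_0,16s_0,\dots$, ending at the first term $s_1\ge(N+1)^2$. Put $\chi_s=\phi_s-\phi_{7s}$ for $s<s_1$, and $\chi_{s_1}=\phi_{s_1}$. Telescoping and (8) give
$$\phi_{2s_0}=\sum_sh_s*\chi_s,\qquad\|\mathbf 1_I-\phi_{2s_0}\|=O(e^{-\pi T^2/8}).$$
For all $s\ge s_0$ we have $\|h_s(\cdot-y)\|\le1+s^{-1/2}\le2T$, and hence $\|\phi_s\|\le2T(N+1)$.

Replace $(h_s*\chi_s)(x)$ by the Riemann sum $\eta\sum_{y\in\eta\mathbb Z}\chi_s(y)h_s(x-y)$, where $\eta=\sqrt s/T$. For $s'\ge s$, the function $y\mapsto h_s(x-y)h_{s'}(y-u)$ is a positive multiple of a translate of $h_\sigma$, with $\sigma\ge s/2$. By Poisson summation, its Riemann sum has relative error $O(e^{-\pi T^2/2})$. Integrating over $u\in I$ shows that the replacement causes an error of norm $O(T(N+1)e^{-\pi T^2/2})$.

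Next discard the nodes with $\Delta(y)>T\sqrt s$. At these nodes $|\chi_s(y)|\le2e^{-\pi\Delta(y)^2/7s}$ by (8); for $s=s_1$ this uses the fact that they lie outside $I$. The resulting error has norm $O(T\sqrt s\,e^{-\pi T^2/7})$.

For each $s$ there remain $O(T^2)$ nodes. The total error is $(T(N+2))^{O(1)}e^{-\pi T^2/8}$, so we can take $T^2=O(p+\log(N+2))$. Finally, the coefficients $\chi_s(y)/T$ are combinations of values of $E$. Replace them by sufficiently close rationals, using Lemma 6. ∎

**Lemma 9.** *Let $a,b\in\mathbb Q^g$, and let $\Omega$ be a symmetric matrix over $\mathbb Q(i)$ with $Y=\operatorname{Im}\Omega$ positive definite. Then*
$$\Theta(a,b,\Omega)=\sum_{x\in a+\mathbb Z^g}e(\tfrac12x^{\mathsf T}\Omega x+b^{\mathsf T}x)$$
*can be computed to within $2^{-p}$ in time polynomial in $p$ and the input length.*

*Proof.* This is Siegel reduction [5], with a check on the sizes of the numbers. We use three classical transformations.

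1. For $U\in GL_g(\mathbb Z)$, we have $\Theta(a,b,\Omega)=\Theta(U^{-1}a,U^{\mathsf T}b,U^{\mathsf T}\Omega U)$.

2. For an integral symmetric matrix $S$ with diagonal vector $2\sigma$,
$$\Theta(a,b,\Omega+S)=e(-\sigma^{\mathsf T}a-\tfrac12a^{\mathsf T}Sa)\,\Theta(a,b+Sa+\sigma,\Omega).$$

3. Poisson summation in the first variable gives $\Theta(a,b,\Omega)=e(a_1b_1)(-i\omega)^{-1/2}\,\Theta(a',b',\Omega')$. Here $(a_1',b_1')=(-b_1,a_1)$, the other coordinates are unchanged, and
$$\Omega=\begin{pmatrix}\omega&v^{\mathsf T}\\v&\Omega_1\end{pmatrix},\qquad\Omega'=\begin{pmatrix}-1/\omega&v^{\mathsf T}/\omega\\v/\omega&\Omega_1-vv^{\mathsf T}/\omega\end{pmatrix}.$$

Use the first transformation to LLL-reduce $Y$. This takes polynomial time [11] and ensures that
$$\prod_iY_{ii}\le2^{g(g-1)/2}\det Y,\qquad Y_{11}\le2^{g-1}Y_{ii}.\tag{9}$$
Use the second to make $|\operatorname{Re}\Omega_{ij}|\le1/2$ for all $i,j$. If $Y_{11}\ge1/2$, stop. Otherwise $|\omega|^2<1/2$; apply the third transformation and repeat.

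Let $\Omega_0$ be the initial matrix, and let $q$ be a common denominator of the input. The current matrix is always $(A\Omega_0+B)(C\Omega_0+D)^{-1}$ for some integral symplectic matrix with blocks $A,B,C,D$. Put $J=\det(C\Omega_0+D)$. Then $|J|$ is the product of the numbers $|\omega|$ used so far, and $\det Y=|J|^{-2}\det\operatorname{Im}\Omega_0$.

Since $q^gJ$ is a nonzero Gaussian integer, $q^{-g}\le|J|\le1$. So the third transformation is used at most $2g\log_2q$ times.

The entries of $\Omega$ have the common denominator $|q^gJ|^2\le q^{2g}$. In particular $Y_{ii}\ge q^{-2g}$, and then (9) bounds every $Y_{ii}$ from above. Thus, after each use of the first two transformations, the length of $\Omega$ is polynomial in the original input length. The vectors $a,b$ stay in $(2q)^{-1}\mathbb Z^g$, and we reduce them modulo $1$ at the cost of an explicit root of unity. The loop therefore runs in polynomial time.

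The accumulated prefactor has modulus $|J|^{-1/2}\le q^{g/2}$. On exit, (9) and $Y_{11}\ge1/2$ bound the least eigenvalue of $Y$ below by a positive constant depending only on $g$. Direct summation over $|x|=O(\sqrt{p+\log q})$ finishes the computation. ∎

*Proof of Theorem 2.* In fixed dimension, barycentric subdivision partitions $\Pi$ into relatively open rational simplices in polynomial time. It suffices to treat one of them.

Such a simplex is defined by $g+1$ conditions, each a linear equation or a strict linear inequality. Add $g$ conditions describing an integral bounding box. The lattice points of the simplex are then described by
$$0\le\ell_i(k)\le N_i,\qquad1\le i\le2g+1 .$$
Here the $\ell_i$ are integral affine forms, $\ell_i(k)-k_i$ is constant for $i\le g$, and all the data have polynomial length.

Replace each $\mathbf 1_{[0,N_i]}$ by the function $\psi_i$ from Lemma 8. Do this first for $i>g$, using the uniform error bound $2^{-p}$ on the box. Then do it for $i\le g$, using the $\ell^1$ bound in the coordinate $k_i$. The exponential sum changes by $O\bigl(2^{-p}\prod_{i\le g}(N_i+2)\bigr)$, which is below $\epsilon/2$ for a polynomially bounded $p$.

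Expanding $\prod_i\psi_i(\ell_i(k))$ leaves polynomially many sums of the form
$$\sum_{k\in\mathbb Z^g}e(Q(k))\exp\Bigl(-\pi\sum_i\alpha_i(\ell_i(k)-\beta_i)^2\Bigr),\qquad\alpha_i>0,$$
with rational multipliers and parameters of polynomial length. The quadratic part of $\sum_i\alpha_i(\ell_i-\beta_i)^2$ is positive definite because of the terms with $i\le g$. Completing the square writes each sum as $e(c)\,\Theta(a,b,\Omega)$, where $c\in\mathbb Q(i)$ and $\operatorname{Im}c\ge0$. Lemma 9 evaluates each of these to the required accuracy in polynomial time. ∎
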